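\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{eg}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mr}{\mathrm}
\newcommand{\mbb}{\mathbb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Pthree}{\mathbb{P}^1\setminus\{0,1,\infty\}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{Mumford-Tate groups of polarizable variations of Hodge structure}
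\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the pairs $(M,N)$, with $N$ a connected normal subgroup of $M^{der}$, that occur as the generic Mumford-Tate group and the monodromy group of a polarizable variation of rational Hodge structure. With possible exceptions involving unitary groups of division algebras, all of them occur over $\Pthree$. We also determine, without exceptions, the connected monodromy groups of such variations over quasi-projective varieties.
\end{abstract}

\maketitle

\section{Introduction}
Extending work of Green, Griffiths and Kerr \cite{GGK}, Patrikis \cite[Theorem 2.6]{Pat} determined which $\Q$-groups are Mumford-Tate groups of polarizable rational Hodge structures; Milne \cite{Mil} later gave another treatment. The Hodge structures realizing these groups are very general members of a homogeneous family, and that family usually violates Griffiths transversality. Here we solve the corresponding problem for \emph{variations} of Hodge structure, prescribing both the generic Mumford-Tate group and the monodromy group (Theorem \ref{main}). Patrikis's theorem is the case of trivial monodromy. Transversality turns out to impose exactly two further conditions, and outside one family of unitary groups the base can be taken to be $\Pthree$. For instance, every adjoint group on Patrikis's list that has no compact $\Q$-simple factor is both the generic Mumford-Tate group and the monodromy group of a variation on this one curve.

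Particular $\Q$-groups are known to occur in algebraic families, through Shimura varieties or through constructions such as \cite{DR}, \cite{Yun} and \cite{KLM}. To reach all $\Q$-forms we look for \emph{open} sets of real representations underlying variations, and then choose rational points in them. Such open sets were discovered by Deroin and Tholozan \cite{DT} for $\mr{PSL}_2(\RR)$, and by Tholozan and Toulisse \cite[Theorem 2]{TT} for $\mr{SU}(p,q)$, $\mr{Sp}_{2n}(\RR)$ and $\mr{SO}^*(2n)$; see also Feng and Zhang \cite{FZ} for $\mr{SO}_0(2,q)$, and Wu's minimal energy local systems \cite{Wu}. All of these groups are Hermitian. For the other groups transversality is necessarily a non-trivial differential equation. We solve it with Fuchsian systems having small residues, imposing for some types a symmetry that can be defined over $\Q$.

We do not claim that our variations preserve a lattice or have quasi-unipotent local monodromy. In particular, the question raised in \cite{Pat} of whether every group on the list is a motivic Galois group remains open. Non-integral variations have recently been studied by Baldi and Lam \cite{BL}, who construct examples of type $A_1$ and point out the lack of methods for larger groups; their curves can be taken projective, while ours are not.

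\section{Setup and statement of the theorem}
Let $\mbb{S}=\Res_{\CC/\RR}\mbb{G}_m$. By a \emph{variation} on a connected complex manifold $S$ we mean a finite direct sum of pure polarizable variations of $\Q$-Hodge structure. Griffiths transversality is part of the definition, and no lattice is required. A variation gives a representation $\rho\colon\pi_1(S)\to\mr{GL}(V)$ on a $\Q$-vector space, and a $\rho$-equivariant family $h_x\colon\mbb{S}\to\mr{GL}(V_\RR)$ indexed by the universal cover $\widetilde S$. Its \emph{monodromy group} is the Zariski closure of the image of $\rho$. Its \emph{generic Mumford-Tate group} is the smallest $\Q$-subgroup through which all the $h_x$ factor; this is the Mumford-Tate group of $h_x$ for very general $x$. For integral variations on algebraic varieties, the neutral component of the monodromy group is normal in the derived group of the generic Mumford-Tate group \cite{And}, and we study pairs of groups in this relative position.

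\begin{notation}
For a connected reductive group $M$ we write $M^{der}$, $M^{ad}$ and $Z_M$ for the derived group, the adjoint group and the center. A superscript $+$ denotes the neutral component of a real Lie group.

Let $G$ be a real adjoint group with a compact maximal torus $T$. All such tori are conjugate, and the simple factors of $G$ are absolutely simple. We regard the co-character lattice $X_\bullet(T)$ of $T_\CC$, and the coroot lattice $Q^\vee\subset X_\bullet(T)$, as lattices in $i\Lie(T)$. Given $\mu\in X_\bullet(T)$, the \emph{degree} of a root $\alpha$ is $\langle\alpha,\mu\rangle$, and the \emph{depth} of $\mu$ is the largest degree of a root. As in \cite{Pat}, $\mu$ is \emph{polarizable} if compact roots have even degree and non-compact roots have odd degree, that is, if $\Ad\mu(-1)$ is a Cartan involution. The polarizable co-characters form a coset of $2X_\bullet(T)$.
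\end{notation}

Let $\mc{S}$ be the Serre group. A $\Q$-torus $Z$ is a quotient of $\mc S$ exactly when it splits over a CM field and has a co-character $\zeta$ such that $\zeta+\bar\zeta$ is defined over $\Q$ and the Galois conjugates of $\zeta$ span $X_\bullet(Z)_\Q$ (\cite[\S4]{Mil}). Patrikis's theorem states that $M$ is the Mumford-Tate group of a polarizable Hodge structure if and only if $Z_M^0$ is a quotient of $\mc S$, the group $M^{ad}_\RR$ has a compact maximal torus, and some polarizable co-character lifts to $M_\CC$.

One class of groups needs a name. A $\Q$-simple group of type $A_{n-1}$, $n\geq3$, with a compact maximal torus over $\RR$ is isogenous to $\Res_{F/\Q}\mr{SU}(\mc A,*)$. Here $F$ is totally real, $\mc A$ is a central simple algebra of degree $n$ over a totally imaginary quadratic extension of $F$, and $*$ is an involution of the second kind.

\begin{defn}
Such a group is \emph{awkward} if $n\geq5$ and its signature $(p,q)$ at some real place of $F$ satisfies $0<\min(p,q)<\mr{ind}(\mc A)$. No other group is awkward.
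\end{defn}

In particular, the special unitary group of a hermitian form over a field is never awkward.

\begin{thm}\label{main}
Let $M$ be a connected reductive group over $\Q$, and let $N$ be a connected normal $\Q$-subgroup of $M^{der}$. There is a variation, on some connected complex manifold, with generic Mumford-Tate group $M$ and monodromy group $N$ if and only if the following conditions hold:
\begin{itemize}
\item[(a)] $Z^0_M$ is a quotient of $\mc S$, and $M^{ad}_\RR$ has a compact maximal torus.
\item[(b)] No $\Q$-simple factor of $N$ is compact over $\RR$.
\item[(c)] Some polarizable co-character of $M^{ad}_\RR$ that is trivial on every compact simple factor of $N^{ad}_\RR$ lifts to $M_\CC$.
\end{itemize}
Suppose that these hold, and that the center of each awkward $\Q$-simple factor of $N$, if there are any, lies in $Z^0_M$. Then such a variation exists on $\Pthree$.
\end{thm}

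\section{Explaining the theorem}
We begin by making the lifting condition explicit. A co-character $\mu$ of $M^{ad}_\CC$ may be viewed as an element of $\Lie(M^{der}_\CC)$, and then $\exp(2\pi i\mu)$ is central in $M(\CC)$. Let $\mr{ob}(\mu)$ be its class in $\pi_0(Z_{M}(\CC))$. A lift of $\mu$ is an element $\mu+\xi$, with $\xi$ central, such that $\exp(2\pi i(\mu+\xi))=1$. Hence
\begin{equation}\label{ob}
\text{$\mu$ lifts to $M_\CC$}\iff\text{$\mr{ob}(\mu)$ is trivial}.
\end{equation}
The map $\mr{ob}$ is a homomorphism, trivial on $Q^\vee$.

\begin{cor}\label{nofour}
Let $M$ be the Mumford-Tate group of a polarizable Hodge structure, and suppose that no $\Q$-simple factor of $M^{der}$ is compact over $\RR$. Assume either that $Z_M$ is connected, or that $M^{der}$ has no awkward factor and $\pi_0(Z_M(\CC))$ has no element of order four. Then $M$ is the generic Mumford-Tate group of a variation on $\Pthree$ with monodromy group $M^{der}$.
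\end{cor}
\proof
Only (c) needs checking. Let $\mu$ be polarizable and trivial on the compact real factors. By Patrikis's theorem some $\mu+2\lambda$ lifts, so $\mr{ob}(\mu)$ is a square. As there is no element of order four, $\mr{ob}(\mu)$ has odd order $k$. Then $k\mu$ satisfies (c).
\endproof

If we prescribe only the monodromy group, there are no exceptions, and compact factors are allowed. The necessity below is essentially Simpson's observation that monodromy groups are of Hodge type \cite[\S4]{Sim}.

\begin{cor}\label{monodromy}
For a connected linear algebraic group $N$ over $\Q$, the following are equivalent:
\begin{enumerate}
\item $N$ is the monodromy group of a variation on a smooth quasi-projective variety;
\item $N$ is reductive and $N_\RR$ has a compact maximal torus;
\item $N$ is the monodromy group of a variation on $\Pthree$.
\end{enumerate}
\end{cor}
\proof
Assume (1). On a smooth quasi-projective variety, the local system underlying a polarizable complex variation is semisimple, and the Hodge components of a global flat section are flat (\cite[1.11--1.13]{Del87}; for the analysis in the absence of a lattice, see \cite{SS}). So $N$ is reductive, and hence is the group fixing its invariant tensors. These tensors form Hodge substructures, so $h_x(\mbb S)$ normalizes $N_\RR$. A maximal torus of $N_\RR\cdot h_x(\mbb S)$ containing $h_x(\mbb S)$ meets $N_\RR$ in a maximal torus. The latter preserves a polarization and commutes with $h_x(i)$, so it is compact. This gives (2).

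Assume (2). By real approximation, $N$ has a maximal $\Q$-torus $T_0$ that is compact over $\RR$. Embed $N$ in $M=(N\times T_0)/Z_N$, whose center is $T_0$. Choose a polarizable co-character $\mu$ of $M^{ad}_\RR$ that is small on every simple factor, and of depth at most one on those of type $A$ (Lemma \ref{small} and the remark after it). By \eqref{ob} it lifts to $M_\CC$, and the lift has weight zero because $T_0(\RR)$ is compact. Proposition \ref{rational} and Lemma \ref{tovhs} now give a variation on $\Pthree$ with monodromy group $N^{der}$.

The torus $Z_N^0$ has a rational point $z$ generating a Zariski-dense subgroup.\footnote{Write the torus as a quotient of $\Res_{K/\Q}\mbb G_m^r$, with $K/\Q$ Galois. Take the image of $(x_1,\dots,x_r)$, where the $x_j$ generate powers of prime ideals lying over distinct, totally split primes. The Galois conjugates of the $x_j$ are multiplicatively independent.} Multiply the image of one of the two free generators of the fundamental group by $z$. Lemma \ref{tovhs} still applies. The new monodromy group has derived group $N^{der}$ and surjects onto $N/N^{der}$, so it is $N$. This gives (3), which trivially implies (1).
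\endproof

One might expect (c) to follow from (b) and Patrikis's conditions. It does not.

\begin{eg}
Let $F$ be a real quadratic field and $E/F$ a totally imaginary quadratic extension. Take four-dimensional hermitian spaces $V_1,V_2$ over $E$. Let $V_1$ have signatures $(4,0)$ and $(2,2)$ at the two real places, and let $V_2$ have signature $(3,1)$ at both. The two special unitary groups have the same center $Z$, and we put
\[
M=\Res_{F/\Q}\Bigl(\bigl(\mr{SU}(V_1)\times\mr{SU}(V_2)\bigr)\big/\{(z^2,z):z\in Z\}\Bigr).
\]
A co-character $(m_1,\dots,m_4)$ of $\mr{PGL}_4$ has a class $\sum m_j\in\Z/4\Z$. By \eqref{ob}, a co-character of $M^{ad}$ lifts if and only if, at each real place, its two classes satisfy $k_1=2k_2$. For a polarizable co-character $k_2$ is odd, so the requirement is $k_1=2$. This is met by $(2,0,0,0)$ at the first place and by $(1,1,0,0)$ at the second. Thus $M$ is a Mumford-Tate group with no compact $\Q$-simple factor. But the component on the compact factor $\mr{PU}(4)$ cannot be trivial, so (c) fails whenever $N$ contains the first factor. In particular, in a smooth projective family with generic Mumford-Tate group $M$, the connected monodromy group would have to lie in the second factor.
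\end{eg}

\begin{rmk}
We do not know whether the last sentence of Theorem \ref{main} holds without the hypothesis on awkward factors. The smallest undecided case is $M=N=\mr{SU}(\mc A,*)$, of signature $(4,1)$, with $\mc A$ a division algebra of degree five over an imaginary quadratic field. Our proof realizes this pair only over a disc with two holes. The adjoint pair does occur over $\Pthree$.
\end{rmk}

\section{Proof of the theorem}
We start with the necessity of the conditions.

\begin{prop}
If $(M,N)$ comes from a variation, then \textup{(a)}, \textup{(b)} and \textup{(c)} hold.
\end{prop}
\proof
Choose $x$ so that $h_x$ has Mumford-Tate group $M$. By \cite[Proposition 4.1]{Pat} and its proof, (a) holds, and the image $\mu$ in $M^{ad}$ of the Hodge co-character of $h_x$ is polarizable. By construction $\mu$ lifts. As $\widetilde S$ is connected, all the $h_y$ are $M(\RR)^+$-conjugate to $h_x$.

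Let $G$ be a compact simple factor of $N^{ad}_\RR$. It has no root of degree $-1$, so by Griffiths transversality the $G$-component of $h_y$ does not depend on $y$. This component therefore commutes with the monodromy, which is Zariski dense in $G$, and so it is trivial. This proves (c). If a $\Q$-simple factor of $N^{ad}$ were compact, $h_x$ would project trivially to it, contradicting the choice of $x$. This proves (b).
\endproof

The converse has four steps. We first shorten the co-character, then construct period maps for each real simple factor, then make the monodromy rational and dense, and finally pass to reductive groups.

\subsection*{Small co-characters}
In the first two steps, $G$ is a real simple adjoint group with a compact maximal torus $T$. We write $\varpi_j$ for the fundamental co-weights in Bourbaki's numbering and $\tilde\alpha$ for the highest root, and we use the standard coordinates for classical root systems. Call $\mu\in X_\bullet(T)$ \emph{small} if it has depth at most one or if, for some choice of simple roots, it appears in one of the following lists.
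\begin{itemize}
\item[(I)] $\tilde\alpha^\vee$ in types $A_2,A_3,D_4,G_2,E_6,E_7,E_8$;\newline
$\varpi_3$, $\varpi_5$, $\varpi_1+\varpi_6$ in $E_6$;\quad $\varpi_2$ in $E_7$;\quad $\varpi_1$ in $E_8$.
\item[(II)] $(1^a,0^q,(-1)^b)$ with $a,q,b\geq1$ in $A_{n-1}$ ($n\geq5$);\newline
$(1^p,0^{n-p})$ with $p\leq n$ in $B_n$ ($n\geq2$);\newline
$(1^p,0^{n-p})$ with $p<n$ in $C_n$ ($n\geq3$) and $D_n$ ($n\geq5$);\newline
$\varpi_1$, $\varpi_4$ in $F_4$.
\end{itemize}
All of these have depth at most two, and no Dynkin type appears in both lists. The next lemma refines the theorem of Borel and de Siebenthal by keeping track of the class modulo $Q^\vee$.

\begin{lemma}\label{small}
If $G$ is non-compact and $\nu$ is polarizable, there is a small polarizable $\mu$ with $\mu\equiv\nu\pmod{Q^\vee}$.
\end{lemma}
\proof
Take $\mu$ of least length in $\nu+(2X_\bullet(T)\cap Q^\vee)$, and choose simple roots making it dominant. For every root $\alpha$,
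\[
|\mu-2\alpha^\vee|^2=|\mu|^2-2|\alpha^\vee|^2(\langle\alpha,\mu\rangle-2),
\]
so $\mu$ has depth at most two. Also $\mu\notin2X_\bullet(T)$, since $G$ is non-compact. Write $\tilde\alpha=\sum n_j\alpha_j$. If the depth is two, then either $\mu=\varpi_j$ with $n_j=2$, or $\mu=\varpi_j+\varpi_k$ with $j\neq k$ and $n_j=n_k=1$.

In the second case neither $2\varpi_j$ nor $2\varpi_k$ lies in $Q^\vee$, because $\varpi_j-\varpi_k$ is shorter than $\mu$. This excludes the sums involving $\varpi_2$ in $A_3$, those involving $\varpi_1$ in $D_n$, and all sums in $D_4$. In $E_7$ we can exclude $\varpi_6$, since $2\varpi_7\in Q^\vee$ and $\varpi_6-2\varpi_7=-\alpha_7^\vee$ is shorter. Every remaining possibility is in (I) or (II).
\endproof

For compact $G$, the trivial co-character is small and polarizable. For $G=\mr{PU}(p,q)$, the co-character $(1^p,0^q)$ is polarizable of depth at most one.

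\begin{lemma}\label{orthogonal}
Suppose that $\mu$ has depth at most one or is in list \textup{(I)}. Then there are pairwise orthogonal long roots $\beta_1,\dots,\beta_m$ of degree one such that no root of degree two is orthogonal to all of them.
\end{lemma}
\proof
(In simply laced types, every root counts as both long and short.) In depth at most one, take $m=0$. If $\mu=\tilde\alpha^\vee$, the only root of degree two is $\tilde\alpha$. Take for $\beta_1$ a simple root not orthogonal to $\tilde\alpha$; in the listed types it is long.

For $\varpi_1+\varpi_6$ in $E_6$, take $\beta_1=\alpha_1$ and $\beta_2=\alpha_1+\alpha_2+2\alpha_3+2\alpha_4+\alpha_5$. These are orthogonal, and $\beta_1^\vee+\beta_2^\vee=2\varpi_1-\varpi_6$ takes the value $1$ on each root of degree two.

For the other cases, realize $E_8$ as the vectors $\pm e_j\pm e_k$, together with the vectors $\frac12(\pm1,\dots,\pm1)$ having an even number of minus signs. Let $E_7$ consist of the roots orthogonal to $\sum e_j$, and $E_6$ of those also orthogonal to $e_7+e_8$. Grade roots by twice their first coordinate. The roots of degree two are the $e_1\pm e_j$ in $E_8$, the $e_1-e_j$ in $E_7$, and the $e_1-e_j$ with $j\leq6$ in $E_6$. There are $14$, $7$ and $5$ of them. Among co-weights of depth two, these counts identify the gradings as $\varpi_1$, $\varpi_2$ and (up to the diagram automorphism) $\varpi_3$. The vectors
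\[
\tfrac12({+}{+}{+}{-}{-}{-}{+}{-}),\qquad
\tfrac12({+}{+}{-}{+}{-}{-}{-}{+}),\qquad
\tfrac12({+}{-}{+}{-}{+}{-}{-}{+})
\]
are pairwise orthogonal roots of degree one in $E_6$, and each coordinate $j\geq2$ is negative in one of them. They therefore serve for $E_6$ and $E_7$. For $E_8$, add $\frac12\sum e_j$.
\endproof

\subsection*{Period maps for real groups}
Fix a small polarizable $\mu$. Let $\g=\bigoplus\g^j$ be the complex Lie algebra of $G$, graded by $\ad\mu$, and let $\g_\RR$ be the real Lie algebra. Let $\check D$ be the flag variety of $G(\CC)$ whose base point $o$ has isotropy algebra $\bigoplus_{j\geq0}\g^j$. For $p=g\cdot o$, put $\mc F^k_p=\Ad(g)\bigoplus_{j\geq k}\g^j$. A holomorphic map to $\check D$ is \emph{horizontal} if it is tangent to the distribution $\mc F^{-1}_p/\mc F^0_p$. The orbit $D=G(\RR)^+\cdot o$ is open in $\check D$, and is identified with the $G(\RR)^+$-conjugacy class of $\mu$.

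We use the base curves
\[
U=\CC\setminus\{\pm1\}\cong\Pthree,\qquad U'=\{z\in\CC:\ |z|<3,\ |z\pm1|>\tfrac12\}\subset U.
\]
Their common fundamental group, based at $0$, is freely generated by the positively oriented circles $\gamma_\pm=\{|z\mp1|=1\}$. We say that $(a,b)\in G(\RR)^+\times G(\RR)^+$ is a \emph{Hodge pair on $U$} if there is a horizontal holomorphic map $\widetilde U\to D$ that is equivariant for $\gamma_+\mapsto a$, $\gamma_-\mapsto b$. We define Hodge pairs on $U'$ in the same way. Both notions are invariant under conjugation by $G(\RR)^+$.

\begin{defn}
Let $K\subset D$ be compact. A \emph{tripod in $K$} is a triple $(X,Y,p)$, with $p\in D$ and $X,Y\in\mc F^{-1}_p$, such that
\[
\exp(sR)\cdot p\in K\qquad\text{for all $s\geq0$ and all $R\in\{X,\,Y,\,-X-Y\}$}.
\]
\end{defn}

The next lemma turns tripods into period maps. Its last step is the classical solution of the Riemann-Hilbert problem near the identity, due to Lappo-Danilevsky.

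\begin{lemma}\label{tripod}
Let $K\subset D$ be compact, and let $X_0,Y_0\in i\g_\RR$.
\begin{enumerate}
\item Suppose that every $(X,Y)\in\g\times\g$ near $(X_0,Y_0)$ extends to a tripod in $K$. Then the Hodge pairs on $U$ contain a non-empty open subset of $G(\RR)^+\times G(\RR)^+$.
\item Let $t\in G(\RR)$ satisfy $t^2=1$. Suppose that $(X,\Ad(t)X)$ extends to a tripod in $K$ for every $X\in\g$ near $X_0$. Then $(a,tat)$ is a Hodge pair on $U$ for all $a$ in a non-empty open subset of $G(\RR)^+$.
\end{enumerate}
\end{lemma}
\proof
Let $(X,Y,p)$ be a tripod in $K$, with $X,Y$ in a fixed bounded set. For $\epsilon>0$, define $\Phi\colon\widetilde U\to G(\CC)$ by
\[
\Phi^{-1}d\Phi=-\epsilon\Bigl(\frac{X}{z-1}+\frac{Y}{z+1}\Bigr)dz,\qquad\Phi(0)=1,
\]
and define $\rho$ by $\Phi(\gamma z)=\rho(\gamma)\Phi(z)$. The map $f=\Phi\cdot p\colon\widetilde U\to\check D$ is holomorphic and $\rho$-equivariant. It is horizontal because $X,Y\in\mc F^{-1}_p$.

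We claim that for small $\epsilon$, independently of the tripod, every point of $U$ has a lift that $f$ sends into $D$. Choose a neighborhood $W$ of $1$ in $G(\CC)$ with $WK\subset D$. Any point of $U$ can be reached from $0$ by a path of bounded length in the closure of $U'$, followed by a (possibly empty) radial segment towards one of the three punctures. Along the first part, $\Phi=1+O(\epsilon)$. Parametrize the segment by $u=u_0e^{-s}$, $s\geq0$, where $u$ is $z-1$, $z+1$ or $1/z$. Let $R$ be $X$, $Y$ or $-X-Y$ respectively. Then $\Phi^{-1}d\Phi/ds=\epsilon R+O(\epsilon e^{-s})$. So $\Psi=\Phi\exp(-s\epsilon R)$ satisfies
\[
\Psi^{-1}\frac{d\Psi}{ds}=\Ad(\exp(s\epsilon R))\Bigl(\Phi^{-1}\frac{d\Phi}{ds}-\epsilon R\Bigr)=O(\epsilon e^{-s/2})
\]
as soon as $\epsilon\|\ad R\|\leq\frac12$. Hence $\Psi=1+O(\epsilon)$ uniformly in $s$, and for small $\epsilon$ we get $f=\Psi\exp(s\epsilon R)p\in WK$. This proves the claim. If $\rho$ takes values in $G(\RR)^+$, then equivariance gives $f(\widetilde U)\subset D$, so $(\rho(\gamma_+),\rho(\gamma_-))$ is a Hodge pair.

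As $\epsilon\to0$, the holomorphic maps
\[
(X,Y)\mapsto\frac{-1}{2\pi i\epsilon}\bigl(\log\rho(\gamma_+),\,\log\rho(\gamma_-)\bigr)
\]
converge to the identity, uniformly on bounded sets. So for small $\epsilon$, the pairs $(\rho(\gamma_+),\rho(\gamma_-))$ obtained from a given ball about $(X_0,Y_0)$ cover a neighborhood of $(\exp(-2\pi i\epsilon X_0),\exp(-2\pi i\epsilon Y_0))$ in $G(\CC)^2$. This point lies in $G(\RR)^+\times G(\RR)^+$, which proves (1).

If $Y=\Ad(t)X$, then uniqueness of solutions gives $\Phi(-z)=t\Phi(z)t$, so $\rho(\gamma_-)=t\rho(\gamma_+)t$. The same argument, applied to $X\mapsto\rho(\gamma_+)$, proves (2).
\endproof

The element $\mu$ acts on $T_o\check D=\g^{-1}\oplus\g^{-2}$ with negative eigenvalues, so $o$ is a sink of the flow $\exp(s\mu)$. We will use the usual stability of sinks, in the following form. Suppose that the forward orbit of $p_0$ under $X_0$ stays in $D$ and converges to a zero of $X_0$ in $D$ at which all eigenvalues have negative real part. Then for $(X,p)$ near $(X_0,p_0)$, the forward orbit of $p$ under $X$ stays in a fixed compact subset of $D$.

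\begin{prop}\label{first}
If $\mu$ has depth at most one or is in list \textup{(I)}, then the Hodge pairs on $U$ contain a non-empty open subset of $G(\RR)^+\times G(\RR)^+$.
\end{prop}
\proof
Take $\beta_1,\dots,\beta_m$ from Lemma \ref{orthogonal}. They are non-compact, and they are strongly orthogonal because they are long. So there are commuting $\mf{sl}_2$-triples $(x_j,\beta_j^\vee,y_j)$ with $x_j\in\g_{\beta_j}$ and $y_j=\bar x_j\in\g_{-\beta_j}$. For $r_j>0$, put
\[
g=\exp\sum r_j(x_j+y_j)\in G(\RR)^+,\qquad X_0=\Ad(g)\mu,\qquad Y_0=\Ad(g^{-1})\mu.
\]
Both $X_0$ and $Y_0$ lie in $i\g_\RR$. Since $\mu-\frac12\sum\beta_j^\vee$ commutes with the triples, a computation in $\mf{sl}_2$ gives $X_0=\eta+\kappa$ and $Y_0=\eta-\kappa$, where
\[
\eta=\mu+\sum\sinh^2(r_j)\,\beta_j^\vee,\qquad\kappa=\tfrac12\sum\sinh(2r_j)(y_j-x_j).
\]
In particular $X_0,Y_0\in\mc F_o^{-1}$. We have $g^{\pm1}o=\exp(\pm\sum\tanh(r_j)y_j)\,o$, and the same formula shows that $\exp(\sum\tau_jy_j)\,o\in D$ for all real $\tau_j$ with $|\tau_j|<1$. Therefore
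\[
\exp(sX_0)\,o=g\exp\Bigl(-e^{-s}\sum\tanh(r_j)y_j\Bigr)o
\]
stays in $D$ and converges to the sink $go$. Likewise $\exp(sY_0)o$ converges inside $D$ to the sink $g^{-1}o$.

Let $(X,Y)$ be near $(X_0,Y_0)$, and put $Z=-X-Y$, which is near $-2\eta$. By Lemma \ref{tripod}(1) and the stability of sinks, it suffices to find $p$ near $o$ such that $X,Z\in\mc F_p^{-1}$ and the forward orbit of $p$ under $Z$ stays near $o$.

We choose the parameters with $r_1\gg\dots\gg r_m\gg1$. For a root $\alpha$ of positive degree, $\alpha(\eta)$ then has the sign of the first non-zero $\langle\alpha,\beta_j^\vee\rangle$, and is positive if all of these vanish. In particular, the centralizer $\mf c$ of $\eta$ lies in $\g^0$. There are no roots of degree three, so
\begin{equation}\label{nonneg}
\langle\delta,\beta_j^\vee\rangle\geq0\qquad\text{for every $j$ and every root $\delta$ of degree two,}
\end{equation}
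and thus $\delta(\eta)>0$. Let $\Sigma$ be the set of roots $\alpha$ of degree one with $\alpha(\eta)<0$, and put $\mf s=\bigoplus_{\alpha\in\Sigma}\g_{-\alpha}$. The space $\mf s$ is stable under $\mf c$. It is abelian, because $\eta$ is positive on the roots of degree two.

The adjoint action $G(\CC)\times\mf c\to\g$ is a submersion at $(1,-2\eta)$. After conjugating $(X,Y)$ by an element near $1$, we may therefore assume that $Z\in\mf c$. We look for $p=\exp(v)o$ with $v\in\mf s$ small. For any such $v$ we have $\Ad(\exp(-v))Z=Z-[v,Z]\in\mc F_o^{-1}$, so $Z\in\mc F_p^{-1}$. Moreover $\exp(sZ)p=\exp(e^{s\ad Z}v)o$ stays near $o$, since the eigenvalues of $\ad Z$ on $\mf s$ are near the negative numbers $2\alpha(\eta)$, $\alpha\in\Sigma$.

It remains to choose $v$ so that the $\g^{-2}$-component of $\Ad(\exp(-v))X$ vanishes. It does vanish at $(X,v)=(X_0,0)$, and its derivative in $v$ there is
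\[
\mf s\to\g^{-2},\qquad v\mapsto\tfrac12\sum\sinh(2r_k)[y_k,v].
\]
By the implicit function theorem, it is enough to show that this map is onto. Let $\delta$ be a root of degree two. By Lemma \ref{orthogonal} there is a first index $j$ with $\langle\delta,\beta_j^\vee\rangle\neq0$. This pairing equals $1$, by \eqref{nonneg} and because $\beta_j$ is long. So $\alpha=\delta-\beta_j$ is a root, it is orthogonal to $\beta_1,\dots,\beta_{j-1}$, and $\langle\alpha,\beta_j^\vee\rangle=-1$. Hence $\alpha\in\Sigma$. For $k\neq j$, the sum $\alpha+\beta_k$ is not a root, as it would violate \eqref{nonneg}. So our map sends $\g_{-\alpha}$ onto $\g_{-\delta}$, as required.
\endproof

For list (II), a symmetry will force transversality instead.

\begin{prop}\label{second}
Let $t\in T(\RR)$ satisfy $t^2=1$, and suppose that $\delta(t)=1$ for all roots $\delta$ of degree two. Then $(a,tat)$ is a Hodge pair on $U$ for all $a$ in a non-empty open subset of $G(\RR)^+$.
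\end{prop}
\proof
Let $X$ be near $\mu$, and put $Y=\Ad(t)X$, which is also near $\mu$. The vector field $2\mu$ on $\check D$ has a non-degenerate zero at $o$. So $X+Y$ has a unique zero $p$ near $o$, and $X+Y\in\mc F^0_p$. Since $t$ fixes $X+Y$ and $o$, uniqueness gives $tp=p$. The involution $t$ acts trivially on $\g/\mc F_o^{-1}$. Its action on $\g/\mc F_p^{-1}$ is thus an involution near the identity, and so is trivial. Hence $X-Y\in\mc F_p^{-1}$, and therefore $X,Y\in\mc F_p^{-1}$.

The orbit of $p$ under $-X-Y$ is constant. Its forward orbits under $X$ and $Y$ stay in a fixed compact subset of $D$, by the stability of sinks. Now apply Lemma \ref{tripod}(2) with $X_0=\mu$.
\endproof

The last construction is needed only for awkward factors.

\begin{prop}\label{third}
If $G$ has type $A$, then every pair sufficiently near $(1,1)$ in $G(\RR)^+\times G(\RR)^+$ is a Hodge pair on $U'$.
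\end{prop}
\proof
For small co-characters in type $A$, matrix multiplication shows that $[\g^{-1},\g^{-1}]=\g^{-2}$. Let $v_1,\dots,v_r$ be a basis of $\g^{-1}$, and put $\phi(z)=\epsilon\sum z^kv_k$. Let $\Phi_0\colon\CC\to G(\CC)$ solve $\Phi_0^{-1}d\Phi_0=d\phi$ with $\Phi_0(0)=1$. Fix $\epsilon>0$ so small that $\Phi_0(z)o\in D$ for $|z|\leq3$. For $v\in\g^{-1}$ we have $\Ad(\Phi_0(z))v=v+[\phi(z),v]$. So the spaces $\Ad(\Phi_0(z))\mc F_o^{-1}$, $z\in\CC$, span $\g$. By analytic continuation, they already span $\g$ as $z$ runs over a suitable finite subset $C_\pm$ of either disc $|z\mp1|<\frac12$.

Consider on $U'$ the systems
\[
\Phi^{-1}d\Phi=d\phi+\sum_{c\in C_+\cup C_-}\frac{A_c\,dz}{z-c},\qquad A_c\in\mc F_o^{-1},\qquad\Phi(0)=1.
\]
Each map $\Phi\cdot o$ is horizontal. At $(A_c)=0$ the monodromy is trivial, and the derivative of $\rho(\gamma_\pm)$ is $2\pi i\sum_{c\in C_\pm}\Ad(\Phi_0(c))A_c$. So $(A_c)\mapsto(\rho(\gamma_+),\rho(\gamma_-))$ is a submersion at $0$, and every pair near $(1,1)$ arises from small $A_c$. For small $A_c$, the map $\Phi\cdot o$ stays in $D$ along paths of bounded length in $U'$, and these reach every point of $U'$. If the monodromy lies in $G(\RR)^+$, equivariance shows that the whole image lies in $D$.
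\endproof

\subsection*{Rational monodromy}
To use Proposition \ref{second} over $\Q$, we need a single rational involution that is suitable at all real places.

\begin{lemma}\label{involution}
Let $H$ be an absolutely simple adjoint group over a totally real field $F$. For each real place $v$, let $T_v\subset H_{F_v}$ be a compact maximal torus with a small polarizable co-character $\mu_v$. Suppose that some $\mu_v$ is in list \textup{(II)} and that $\Res_{F/\Q}H$ is not awkward. Then there is an element $t\in H(F)$ of order two which, for every $v$, is $H(F_v)^+$-conjugate to an element of $T_v(F_v)$ killed by all roots of $\mu_v$-degree two.
\end{lemma}
\proof
We first choose co-characters $\lambda_v\in X_\bullet(T_v)$ that pair evenly with the roots of $\mu_v$-degree two. All of them will be conjugate to one fundamental co-weight $\varpi$. Where $\mu_v$ has depth at most one, any conjugate of $\varpi$ will do. At the other places we choose as follows.
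\begin{itemize}
\item In type $A_{n-1}$, let $d=\mr{ind}(\mc A)$ and $\varpi=\varpi_d$. If $\mu_v=(1^a,0^q,(-1)^b)$, the signature at $v$ is $(q,n-q)$. So $d\leq q<n$, since the group is not awkward. Let $\lambda_v$ be the sum of $d$ of the coordinate vectors at which $\mu_v$ is $0$.
\item In type $B_n$, let $\lambda_v=\varpi=(1^n)$.
\item In types $C_n$ and $D_n$, let $\varpi=\varpi_1$ and $\lambda_v=(0^{n-1},1)$.
\item In type $F_4$, let $\lambda_v=\varpi=\varpi_4$. This clearly works for $\mu_v=\varpi_4$. For $\mu_v=\varpi_1$, the only root of degree two is $\tilde\alpha$, and $\langle\tilde\alpha,\varpi_4\rangle=2$.
\end{itemize}

Next, there is a totally imaginary quadratic extension $E/F$ over which $H$ has a parabolic subgroup of type $\varpi$. In type $A$, take the center of $\mc A$, so that $H_E=\mr{PGL}_1(\mc A)$. For the other types, recall that any Brauer class of order at most two over $F$ is split by some such $E$. In types $B$, $C$ and $F_4$, the group $H$ is an inner form of the split group, whose simply connected cover has center of order at most two. Choose $E$ splitting the resulting Brauer class. Then $H_E$ is split, because $H^1$ of a simply connected group over a totally imaginary number field is trivial \cite[Theorem 6.6]{PR}. In type $D_n$ with $n\geq5$, the group comes from an algebra with orthogonal involution, and we choose $E$ splitting this algebra. Then $H_E$ is the adjoint group of a quadratic form in at least ten variables, which is isotropic by the Hasse-Minkowski theorem.

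Let $\mc P$ be the $E$-variety of these parabolic subgroups. It has an open cell isomorphic to affine space, so $\mc P(E)$ is dense in $\prod_v\mc P(E\otimes_FF_v)$. Replacing $\lambda_v$ by $-\lambda_v$ if necessary in type $A$, the parabolic $P(\lambda_v)$ is a point of $\mc P(E\otimes_FF_v)$. Since $\bar\lambda_v=-\lambda_v$, it is opposite to its complex conjugate, and so its $H(F_v)^+$-orbit is open. Choose $P\in\mc P(E)$ lying in all of these orbits. Then $P\cap\bar P$ is a Levi subgroup of $P$ defined over $F$. Its center is a one-dimensional torus, since $H$ is adjoint and $\varpi$ is fundamental. Let $t$ be the unique element of order two in that torus. It is $F$-rational, and at $v$ it is $H(F_v)^+$-conjugate to $\lambda_v(-1)$.
\endproof

The symmetry does not obstruct Zariski density. This is a standard kind of generation statement, and we include the short proof.

\begin{lemma}\label{generation}
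Let $t\neq1$ be a semisimple element of a complex simple adjoint group $G$. Then $G$ is generated by $S$ and $tSt^{-1}$ for some maximal torus $S$.
\end{lemma}
\proof
It is equivalent to fix a maximal torus $S\ni t$ and move $t$ in its conjugacy class. Let $\alpha$ be a short root. The short roots form one Weyl orbit and generate the character group of $S$, so some Weyl conjugate $t'$ of $t$ has $\alpha(t')\neq1$. For $u\neq1$ in the root group of $\alpha$, the element $t'u$ is then conjugate to $t$, and $\Ad(t'u)\Lie(S)$ has non-zero projection to $\g_\alpha$. The conjugacy class is irreducible, so one conjugate $t''$ has this property for all short $\alpha$. The Lie algebra of the group generated by $S$ and $t''St''^{-1}$ is $S$-stable, so it contains every short root space. These generate $\g$.
\endproof

\begin{prop}\label{rational}
Let $N$ be a connected semisimple $\Q$-group such that $N^{ad}_\RR$ has a compact maximal torus. Let $\mu$ be a polarizable co-character that is small on each simple factor of $N^{ad}_\RR$, and let $D$ be the product of the corresponding domains. Then there are a homomorphism $\rho\colon\pi_1(U')\to N(\Q)\cap N(\RR)^+$ with Zariski-dense image and a $\rho$-equivariant horizontal holomorphic map $\widetilde{U'}\to D$. If $\mu$ has depth at most one on every awkward factor of $N$, the same holds with $U$ in place of $U'$.
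\end{prop}
\proof
We may assume that $N$ is simply connected, and write it as a product of $\Q$-simple groups $N_j$, with $N_j^{ad}=\Res_{F_j/\Q}H_j$. For each $j$ we choose a connected $\Q$-subgroup $Y_j\subset N_j\times N_j$ such that $Y_j(\RR)$ has a non-empty open subset whose elements give Hodge pairs at every real place of $F_j$.
\begin{itemize}
\item If all components of $\mu$ on $N_j$ have depth at most one or are in list (I), take $Y_j=N_j\times N_j$ and use Proposition \ref{first}.
\item Otherwise, if $N_j$ is not awkward, take $t_j\in H_j(F_j)$ from Lemma \ref{involution}. Let $Y_j$ be the graph of the automorphism of $N_j$ induced by $t_j$, and use Proposition \ref{second}.
\item In the remaining case, take $Y_j=N_j\times N_j$ and use Proposition \ref{third}.
\end{itemize}
The first two cases give Hodge pairs on $U$, hence also on $U'$. The third does not arise under the additional hypothesis.

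Put $Y=\prod Y_j$. In characteristic zero, the pairs generating a Zariski-dense subgroup of a semisimple group form a Zariski-open set \cite[Theorem 4.1]{BGGT}. We check that this set meets $Y(\CC)$. Extend the $t_j$ to a semisimple element $t\in N^{ad}(\CC)$ that is non-trivial in every simple factor. By Lemma \ref{generation}, some maximal torus $S$ of $N_\CC$ generates $N_\CC$ together with $tSt^{-1}$. If $a$ generates a Zariski-dense subgroup of $S$, then $(a,tat^{-1})$ is the required point.

By real approximation, $Y(\Q)$ is dense in $Y(\RR)$. So it contains a pair that generates a Zariski-dense subgroup of $N$ and is a Hodge pair on every real simple factor. Take the product of the corresponding horizontal maps.
\endproof

\subsection*{Reductive groups}
The remaining arguments adapt those of \cite[\S4]{Pat}.

\begin{lemma}\label{tovhs}
Let $M$ be a connected reductive $\Q$-group, let $\tilde\mu$ lift a polarizable co-character of $M^{ad}_\RR$, and put $h(z)=\tilde\mu(z)\overline{\tilde\mu(z)}$. Assume that the weight $w=h|_{\mbb G_m}$ is defined over $\Q$ and that $Z_M/w(\mbb G_m)$ is compact over $\RR$. Let $M'$ be the product of $M^{der}$ and the largest anisotropic torus in $Z_M$. Let $N\subset M^{der}$ be connected and normal, and let $D$ be the $N(\RR)^+$-conjugacy class of $h$.

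Then any horizontal holomorphic map $\widetilde S\to D$ that is equivariant for a homomorphism $\pi_1(S)\to M'(\Q)$ defines a variation on $S$ in every representation of $M$.
\end{lemma}
\proof
The weight is central, and $\Ad h(i)$ is a Cartan involution of $M'_\RR$. By Deligne's criterion (\cite[2.11]{Del72}, \cite[Lemma 4.2]{Pat}), each weight space of a representation of $M$ has an $M'$-invariant rational form polarizing $h$. This form polarizes every point of $D$, and it is preserved by the monodromy. The Hodge filtration varies holomorphically, and horizontality gives Griffiths transversality.
\endproof

Note that $D$ depends only on the $N^{ad}$-component of $h$, and that it is the domain appearing in Proposition \ref{rational}.

\proof[End of the proof of Theorem \ref{main}]
Assume (a), (b) and (c), and start from a co-character as in (c). By Lemma \ref{small}, we can change it by an element of $Q^\vee$ so that it becomes small on every simple factor of $N^{ad}_\RR$. Under the additional hypothesis of the theorem, $\mr{ob}$ is trivial on the co-characters of the awkward factors of $N$. In that case we also replace the components on those factors by polarizable ones of depth at most one. Finally, by adding an element of $2Q^\vee$, we make the co-character non-trivial on each $\Q$-simple factor outside $N$. The resulting $\mu$ is polarizable, and it lifts by \eqref{ob}. By (b), it is non-trivial on every $\Q$-simple factor of $M^{ad}$.

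Write a lift as $\tilde\mu=\mu+\xi$ with $\xi\in X_\bullet(Z^0_M)_\Q$. Its weight is $w=\xi+\bar\xi$. Let $\zeta$ be a co-character exhibiting $Z_M^0$ as a quotient of $\mc S$, as in \S2. Complex conjugation commutes with the Galois action on $X_\bullet(Z^0_M)$, so every co-character of $Z^0_M$ defined over $\RR$ is a rational multiple of $\zeta+\bar\zeta$. In particular, $w$ is defined over $\Q$. Now replace $\xi$ by $\xi+k\zeta$. For all but finitely many integers $k$, the Galois conjugates of the new $\xi$ span $X_\bullet(Z^0_M)_\Q$, and $w\neq0$ if $\zeta+\bar\zeta\neq0$. Then $h(z)=\tilde\mu(z)\overline{\tilde\mu(z)}$ satisfies the hypotheses of Lemma \ref{tovhs}, and its image lies in no proper $\Q$-subgroup of $M/M^{der}$.

Let $M_0$ be the smallest $\Q$-subgroup through which all $M^{der}(\RR)^+$-conjugates of $h$ factor. It is normal, it projects non-trivially to every $\Q$-simple factor of $M^{ad}$, and it surjects onto $M/M^{der}$. So $M_0=M$. There are only countably many $\Q$-subgroups, so by Baire's theorem some $ghg^{-1}$, with $g\in M^{der}(\RR)^+$, has Mumford-Tate group $M$. Write $g=g_1g_2$, where $g_1\in N(\RR)^+$ and $g_2$ centralizes $N$, and replace $h$ by $g_2hg_2^{-1}$. The $N^{ad}$-component of $h$ is unchanged, and now the $N(\RR)^+$-conjugacy class $D$ of $h$ contains a point with Mumford-Tate group $M$.

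Apply Proposition \ref{rational} to $N$, and Lemma \ref{tovhs} to a faithful representation of $M$. We obtain a variation with monodromy group $N$. It lives on $U'$ in general, and on $U\cong\Pthree$ under the additional hypothesis. Let $M_1\subset M$ be its generic Mumford-Tate group. The monodromy permutes the $h_x$, so $N$ normalizes $M_1$. For each $\Q$-simple factor $N_j$ of $N$, the group $M_1$ projects non-trivially to $N_j^{ad}$, so $N_j=[N_j,M_1]\subset M_1$. Thus $N\subset M_1$, and every point of $D$ factors through $M_1$. Hence $M_1=M$.
\endproof

\end{document}
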